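# Which channels attain the secure degrees of freedom polytopes?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Ulukus showed that the secure degrees of freedom (s.d.o.f.) regions of the $K$-user multiple access wiretap channel, and of three interference channels with secrecy constraints, are explicit polytopes for almost all gains. We replace "almost all" by exact criteria. For the multiple access channel, the polytope is attained if and only if $K(K-1)+1$ explicit numbers are linearly independent over $\mathbb Q$. Otherwise the loss is $\Theta_K(1/\log 2H)$, where $H$ is the least height of an integer relation among them. For the interference channels, we give a necessary and sufficient condition for the sum s.d.o.f. $K(K-1)/(2K-1)$ for every $K$, and for the whole polytope when $K\le3$. The condition for the sum involves affine and Möbius equivalence of the direct gains. All achievability results hold under strong secrecy.

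## 1. Setting and previous results

There are $K\ge2$ independent transmitters, with uniform messages $W_j$, private randomness and average power $P$. The outputs, which we call *rows*, are
$$Y_i=\sum_{j=1}^K h_{ij}X_j+N_i .$$
The noises are standard Gaussian. The gains are fixed nonzero reals known to everyone. Row $0$ is an external eavesdropper. The four models of [1] are:

- **MAC:** row 1 decodes all messages, which must be hidden from row 0.
- **EE:** row $i\in[K]$ decodes $W_i$, and all messages must be hidden from row 0.
- **CM:** row $i\in[K]$ decodes $W_i$, and $(W_j)_{j\ne i}$ must be hidden from it. There is no row 0.
- **CM-EE:** the constraints of both EE and CM apply.

A *secrecy row* is a row from which messages must be hidden. At blocklength $n$, weak secrecy requires leakage $o(n)$, and strong secrecy requires leakage $o(1)$. Logarithms are natural.

Let $\mathcal D_s$ be the set of limits of $R(P)/(\frac12\log P)$ as $P\to\infty$, where $R(P)$ is achievable under strong secrecy. Define $\mathcal D_w$ in the same way with weak secrecy, allowing limits along any sequence $P\to\infty$. Both sets are compact, and $\mathcal D_s$ is convex and closed under decreasing coordinates. The region of [1] lies between them.

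We prove achievability for $\mathcal D_s$ and converses for $\mathcal D_w$. In the statements, $\mathcal D$ may therefore be any of these regions.

**The Xie–Ulukus theorem** [1], building on [2, 3], says that for almost all gains the weak-secrecy region is
$$\mathcal P_{\rm MAC}=\Big\{d\ge0:\ d_i+(K-1)\sum_jd_j\le K-1\ \ \forall i\Big\}$$
for the MAC, and
$$\mathcal P_{\rm IC}=\Big\{d\ge0:\ (K-1)d_i+\sum_jd_j\le K-1\ \ \forall i,\quad d_i+d_j\le1\ \ \forall i\ne j\Big\}$$
for the three interference models. We use its lists of vertices [1, §4.2, §5.3]. The nonzero vertices of $\mathcal P_{\rm MAC}$ are
$$\frac{K-1}{|\mathcal A|(K-1)+1}\,\mathbf 1_{\mathcal A},\qquad \emptyset\ne\mathcal A\subseteq[K].$$
Every vertex of $\mathcal P_{\rm IC}$ is dominated by a permutation of one of its points
$$\sigma=\tfrac{K-1}{2K-1}(1,\dots,1),\qquad v_m=\tfrac1{m+1}\big(m,\underbrace{1,\dots,1}_{K-1-m},\underbrace{0,\dots,0}_m\big)\quad(1\le m\le K-1).$$

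The proof in [1] uses metric Diophantine approximation and does not identify the exceptional gains. Later work treats multiple antennas [4], unknown eavesdropper gains [5], and links of different strengths [6, 7].

For specific gains, He and Yener [8] considered one message and one helper. They achieved $1/2$ when the cross ratio of the gains is an algebraic irrational, and $1/2-O(1/\log Q)$ when it is a large number $Q$.

Without secrecy, Etkin and Ordentlich [9] proved a strict loss at rational gains; see also [10, 11]. Gül et al. [12] gave a condition for $1/2$ degree of freedom per user that is sufficient for all channels and necessary for almost all. I know of no earlier characterization of the gains for which the theorems of [1–3] hold.

## 2. Results

For the MAC put $\lambda_j=h_{0j}/h_{1j}$. For nonempty $\mathcal A\subseteq[K]$ put $r=|\mathcal A|(K-1)$, and let $\Lambda_{\mathcal A}$ be the list of $r+1$ numbers
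$$1,\qquad \lambda_j/\lambda_i\quad(i\in\mathcal A,\ j\ne i),$$
with repetitions kept. Let $H_{\mathcal A}$ be the least value of $\max_\nu|n_\nu|$ over nontrivial integer relations $\sum_\nu n_\nu\beta_\nu=0$ among its entries $\beta_\nu$. If there is no relation, put $H_{\mathcal A}=\infty$ and $1/\log 2H_{\mathcal A}=0$.

**Theorem 1 (multiple access).** *There is $c_K>0$ such that the following hold for all nonzero gains, with $C_K=2\log 2K$.*

*(a) We have*
$$\Big(1-\frac{C_K}{\log 2H_{[K]}}\Big)^{+}\mathcal P_{\rm MAC}\subseteq\mathcal D\subseteq\mathcal P_{\rm MAC}.$$

*(b) If $r\ge2$, then*
$$\frac{c_K}{\log 2H_{\mathcal A}}\le\frac r{r+1}-\max_{d\in\mathcal D}\sum_{i\in\mathcal A}d_i\le\frac{C_K}{\log 2H_{\mathcal A}}.$$
*If $r=1$, the upper bound holds, and the middle term vanishes exactly when $H_{\mathcal A}=\infty$.*

*In particular, $\mathcal D=\mathcal P_{\rm MAC}$ if and only if $1$ and the ratios $\lambda_j/\lambda_i$ $(i\ne j)$ are linearly independent over $\mathbb Q$.*

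For $K=2$, the polytope is thus attained exactly when $\lambda_1/\lambda_2$ is neither rational nor quadratic. For $K=3$, it is attained at $\lambda=(1,2^{1/7},2^{3/7})$.

For the interference models, call $(i,j)$ a *cross link* if $i\ne j$; this includes every link of row 0. Except for CM with $K=2$, the cross links form a connected bipartite graph on the rows and the transmitters. Choose a spanning tree, containing all links of row 0 if that row exists. Scale rows and columns so that the gains on the tree equal 1. After this scaling, define:

- $F$, the subfield of $\mathbb R$ generated by the cross gains;
- $\theta_i=h_{ii}$;
- $F_*=F(\theta_K)$ in CM and CM-EE, while in EE, $F_*$ is generated by the cross gains outside row $K$.

Two numbers $\alpha,\beta\notin F$ are *Möbius equivalent* if $\beta=(a\alpha+b)/(c\alpha+d)$ with $a,b,c,d\in F$ and $ad\ne bc$. Equivalently, $1,\alpha,\beta,\alpha\beta$ are linearly dependent over $F$.

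**Theorem 2 (interference).** *For all nonzero gains, $\mathcal D\subseteq\mathcal P_{\rm IC}$. The sum s.d.o.f. equals $K(K-1)/(2K-1)$ exactly when $\sigma\in\mathcal D$. Moreover:*

*(a) Except for CM with $K=2$, we have $\sigma\in\mathcal D$ if and only if:*

- *(C1) $1,\theta_i,\theta_j$ are linearly independent over $F$ for all $i\ne j$;*
- *(C2) no three of $\theta_1,\dots,\theta_K$ are Möbius equivalent;*
- *(C3) in CM and CM-EE, $1,\theta_i^{-1},\theta_j$ are linearly independent over $F$ for all $i\ne j$.*

*(b) $v_{K-1}\in\mathcal D$ if and only if, for each row $e$ from which $W_1$ is hidden, the $K$ numbers $h_{ej}/h_{1j}$ are linearly independent over $\mathbb Q$.*

*(c) For $K\ge3$, $v_1\in\mathcal D$ if and only if $\theta_i\notin F_*$ for all $i<K$.*

*(d) For CM with $K=2$, both $\sigma\in\mathcal D$ and $\mathcal D=\mathcal P_{\rm IC}$ are equivalent to the irrationality of $h_{11}h_{22}/(h_{12}h_{21})$.*

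*(e) For every $K$, if the original gains are algebraically independent over $\mathbb Q$, then $\mathcal D=\mathcal P_{\rm IC}$.*

For $K\le3$, parts (a)–(d) and their permutations decide exactly when $\mathcal D=\mathcal P_{\rm IC}$. For $K\ge4$, the points $v_2,\dots,v_{K-2}$ are covered only by the sufficient condition (e).

To illustrate (a), let all cross gains be 1. The optimal sum is attained when the $\theta_i$ are square roots of distinct primes. It is never attained when the direct gains are equal. It also fails for $\theta=(\pi,\frac1{\pi+1},\frac1{\pi+2})$, which violates only (C2).

The hypotheses of Section 3 and the entropy relations of Section 4 are unaffected by scaling rows and columns, so we scale freely.

## 3. From noiseless schemes to Gaussian codes

The first lemma removes all Diophantine conditions. Without secrecy, a statement of this kind was derived in [11] from Hochman's theorem on self-similar measures. Random weights give an elementary proof. Let $a(j)$ be the row that decodes $W_j$, and let $E_j$ be the set of rows from which $W_j$ is hidden.

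**Lemma 1.** *Let $(V_j,X_j)$, $j\in[K]$, be independent, finitely valued pairs with $X_j$ real. Put $B_i=\sum_jh_{ij}X_j$. Suppose that $M>0$ and that $B_{a(j)}$ takes at most $\exp M$ values whenever $V_j$ is nonconstant. Then $\mathcal D_s$ contains the point*
$$d_j=\frac1M\Big(I(V_j;B_{a(j)})-\max_{e\in E_j}I(V_j;B_e\mid V_{-j})\Big)^+ .$$

*Proof.* Choose $b>0$ with all $|X_j|\le b$. Choose $\gamma>0$ below every gap between distinct values of any $B_i$. Take
$$L=\Big\lfloor\big(\tfrac12\log P-3\log\log P\big)/M\Big\rfloor$$
independent copies of each pair. For $\omega\in[0,1]^L$, transmitter $j$ sends the single symbol $\frac{\sqrt P}{bL}\langle\omega,X_j^L\rangle$. This obeys the power constraint, and row $i$ receives $\frac{\sqrt P}{bL}\langle\omega,B_i^L\rangle+N_i$.

Let $\omega$ be uniform. Two distinct values of $B_i^L$ differ by at least $\gamma$ in some coordinate. Their noiseless outputs are therefore within $2L$ of each other with probability at most $4bL^2/(\gamma\sqrt P)$. At each relevant row, nearest-point decoding of $B_i^L$ has average error at most
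$$\Pr(|N_i|>L)+\exp(ML)\,\frac{4bL^2}{\gamma\sqrt P}=o(1).$$
Fix an $\omega$, depending on $P$, for which all these errors are $o(1)$. Write $\bar V_j=V_j^L$. Fano's inequality and data processing give
$$I(\bar V_j;Y_{a(j)})\ge L\,I(V_j;B_{a(j)})-o(L),\qquad I(\bar V_j;Y_e\mid\bar V_{-j})\le L\,I(V_j;B_e\mid V_{-j}).$$

Now fix $P$. It remains to achieve, with strong secrecy, any rates for which there are $R_j'$ with
$$R_j+R_j'<I(\bar V_j;Y_{a(j)}),\qquad R_j'>\max_{e\in E_j}I(\bar V_j;Y_e\mid \bar V_{-j}).$$
A user for whom no positive rate qualifies sends i.i.d. symbols. Every other user draws an i.i.d. codebook $\mathsf C_j$ with $\lceil\exp(nR_j')\rceil$ words per message, and selects one of these words uniformly. Averaged over the other codebooks, the other users' words are i.i.d. The single-user coding theorem therefore gives vanishing average error.

Let $O=(Y_e^n,\bar V_{-j}^n)$, and let $\iota$ be the information density of $\bar V_j^n$ and $O$. Applying Jensen's inequality to the other words of the same message, as in [13], gives
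$$I(W_j;O\mid\mathsf C_j)\le\mathbb E\log\big(1+\exp(\iota-nR_j')\big)\le s^{-1}\,\mathbb E\exp\big(s(\iota-nR_j')\big)\qquad(0<s\le1).$$
Here $\iota$ is a sum of $n$ i.i.d. terms that are bounded above and have mean below $R_j'$. For small $s$ the bound tends to zero. By the chain rule and the independence of the users, the total leakage to row $e$, given all codebooks, is at most the sum of these terms over the hidden messages. So some choice of codebooks makes all errors and leakages vanish. ∎

We need the growth fact behind asymptotic alignment [14, 12].

**(G)** *For a field $F\subseteq\mathbb R$, a finite set $E\ni1$ of reals and $\varepsilon>0$, there is a nonzero finite-dimensional $F$-space $\Phi\subseteq F(E)$ with $\dim\sum_{a\in E}a\Phi\le(1+\varepsilon)\dim\Phi$.*

Indeed, the span of the products of $k$ elements of $E$ has dimension bounded by a polynomial in $k$. It cannot grow by a factor $1+\varepsilon$ at every step.

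**Lemma 2.** *Let $F\subseteq\mathbb R$ be any field. Let $\mathcal U_j$ (jamming) and $\mathcal V_j$ (message) be finite-dimensional $F$-subspaces of $\mathbb R$, and put $\mathcal N_i=\sum_kh_{ik}\mathcal U_k$. Suppose that whenever $\mathcal V_j\ne0$ and $i=a(j)$:*

1. *$h_{ij}\mathcal V_j\cap\big(\mathcal N_i+\sum_{k\ne j}h_{ik}\mathcal V_k\big)=0$;*
2. *$\dim\big(\mathcal N_i+\sum_kh_{ik}\mathcal V_k\big)\le M$;*
3. *$\dim(\mathcal N_e+h_{ej}\mathcal V_j)-\dim\mathcal N_e\le\ell$ for all $e\in E_j$.*

*Then $\big((\dim\mathcal V_j-\ell)^+/M\big)_j\in\mathcal D_s$.*

*Proof.* Fix bases of the spaces. Let $X_j$ be a combination of the basis vectors of $\mathcal U_j$ and $\mathcal V_j$ with i.i.d. coefficients $\xi_\nu\in F$. Let $V_j$ be the list of coefficients on $\mathcal V_j$. By condition 1, $B_{a(j)}$ determines $V_j$. The leakage term in Lemma 1 is the entropy of the jamming plus user $j$'s message signal at row $e$, minus the entropy of the jamming alone.

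We must therefore estimate finitely many sums $\sum_\nu b_\nu\xi_\nu$. In each sum, express all the $b_\nu$ through a maximal $F$-independent subfamily, of size $p$ say. Let $E\subset F$ contain 1 and all the coefficients used. Apply (G) over $\mathbb Q$, and put $\phi=\dim_{\mathbb Q}\Phi$. Give each $\xi_\nu$ independent uniform coordinates in $\{0,\dots,Q-1\}$ with respect to a basis of $\Phi$.

The sum then takes $O(Q^{p(1+\varepsilon)\phi})$ values. Conditioning on the coefficients outside the subfamily shows that its entropy is at least $p\phi\log Q$. Also $H(V_j)=\phi\dim\mathcal V_j\,\log Q$. Apply Lemma 1, let $Q\to\infty$, and then let $\varepsilon\to0$. ∎

## 4. An entropy calculus for arbitrary codes

Fix $d\in\mathcal D_w$. Choose a sequence of codes with $P\to\infty$, vanishing error, vanishing leakage per symbol, and normalized rates tending to $d$.

For each user $j$, take an unlimited supply of independent copies of its pair (message, codeword). Write $X_j$ for the codeword of a copy whose message is unrevealed. Write $J_j$ for the codeword of a copy whose message is revealed. Thus $J_j$ represents the user's jamming randomness.

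A *form* is a finite linear combination of these codewords, with real coefficients that are fixed along the sequence. Put
$$\rho(A_1,\dots,A_k)=\lim\frac{H(\lfloor A_1\rfloor,\dots,\lfloor A_k\rfloor\mid\text{revealed messages})}{\frac n2\log P}.$$
Floors are coordinatewise, and all limits are along one fixed nonprincipal ultrafilter.

The power constraint gives $\rho(A)\le1$. If $B$ is a linear combination of the $A_i$, then their floors determine $\lfloor B\rfloor$ up to $\exp O(n)$ possibilities. Hence $\rho$ depends only on the real span of its arguments. It is monotone and submodular, and it is additive on lists that involve disjoint sets of copies.

Let $A'$ be obtained from $A$ by revealing some further messages $W$, that is, by replacing some $X_j$ by fresh $J_j$. Let $N$ be independent Gaussian noise of fixed variance. Write $A\boxplus B$ for a sum of **independent copies** of $A$ and $B$. Then
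$$0\le\rho(B\boxplus A)-\rho(B\boxplus A')\le\rho(A)-\rho(A')=\lim\frac{I(W;A+N\mid\text{previously revealed messages})}{\frac n2\log P}.\tag{1}$$
The equality holds because $H(\lfloor A\rfloor\mid A+N)$ and $I(A;A+N\mid\lfloor A\rfloor)$ are both $O(n)$. The inequalities then follow from nonnegativity of mutual information and data processing.

Put $x_j=\rho(X_j)$ and $u_j=\rho(J_j)$. Reliability and (1) give
$$d_j\le x_j-u_j.\tag{2}$$

Define
$$\delta(A\mid S)=\rho(S\boxplus A)-\rho(S),\qquad A\preceq S\iff\delta(A\mid S)=0 .$$
We have $\rho(A)\le\rho(A\boxplus B)\le\rho(A)+\rho(B)$. Scaling both arguments by the same nonzero number leaves $\delta$ unchanged. If $\rho(A)=\rho(S)$, then $\delta(A\mid S)=\delta(S\mid A)$.

The next lemma adapts the entropic sumset calculus of Ruzsa and Tao [15, 16]. Binary expansion was used for dilates by Bukh [17].

**Lemma 3.**

1. *$\delta(A\mid S\boxplus B)\le\delta(A\mid S)$.*
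2. *$\delta(A\boxplus B\mid S)\le\delta(A\mid S)+\delta(B\mid S)$ and $\delta(A\mid S)\le\delta(A\mid B)+\delta(B\mid S)$.*
3. *$\delta((a+b)A\mid S\boxplus S')\le\delta(aA\mid S)+\delta(bA\mid S')$.*
4. *$\rho(A)+\rho(S\boxplus\theta S)\le2\rho(S)+\delta(\theta A\mid S)+\delta(-A\mid S)$.*
5. *Put $f(a)=\delta(aS\mid S)$. For integers $q\ne0$, we have $f(1/q)=f(q)\le7f(1)\log_2(2|q|)$. If $f(1)=0$, then $\{a:f(a)=0\}$ is a field.*
6. *If $A\preceq S$, then $qA\preceq S$ for every rational $q$.*

*Proof.* Take the forms involved to be independent. We use submodularity in the following shape: if $C$ lies in the span of each of two lists $\mathbf A,\mathbf B$, then $\rho(C)+\rho(\mathbf A,\mathbf B)\le\rho(\mathbf A)+\rho(\mathbf B)$. Parts 1, 3 and 4 are the cases below; in part 4, $S'$ is a copy of $S$.

| Part | $\mathbf A$ | $\mathbf B$ | $C$ |
|---|---|---|---|
| 1 | $S+A,\ B$ | $S+B,\ A$ | $S+A+B$ |
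| 3 | $S+aA,\ S'+bA$ | $S+S',\ A$ | $S+S'+(a+b)A$ |
| 4 | $S+\theta A,\ S'-A$ | $S,\ S'$ | $S+\theta S'$ |

Part 2 follows from part 1 and
$$\delta(A\mid S)\le\delta(A\boxplus B\mid S)=\delta(B\mid S)+\delta(A\mid S\boxplus B).$$

For part 5, scaling gives $f(1/a)=f(a)$. Parts 2 and 3 give
$$f(ab)\le f(a)+f(b),\qquad f(a+b)\le f(a)+f(b)+2f(1).$$
Part 4, with $\theta=-1$ and $A$ a copy of $-S$, gives $f(-1)\le2f(1)$. This proves the field statement. It also gives $f(2q)\le f(q)+4f(1)$ and $f(2q+1)\le f(q)+7f(1)$, and the bound follows by induction.

For part 6, let $A_k$ be a sum of $2^k$ independent copies of $A$. Then $A_k\preceq S$. Since $\rho(A_k)$ is increasing and bounded, $\delta(A_k\mid A_k)=\rho(A_{k+1})-\rho(A_k)\to0$. By part 2 and the bounds on $f$,
$$\delta(qA\mid S)\le\delta(qA_k\mid S)\le\delta(qA_k\mid A_k)\to0 .\qquad∎$$

## 5. Proof of Theorem 1

Scale so that $h_{1j}=1$ and $h_{0j}=\lambda_j$. Fix $\mathcal A$ and write $H=H_{\mathcal A}$.

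### Achievability

We insert the alignment pattern of [1] into Lemma 1. Let $U_j$ and $V_{ij}$ be independent and uniform on $\{0,\dots,Q-1\}$, where $K(Q-1)<H$. Put
$$X_i=U_i+\sum_{j\ne i}\frac{\lambda_j}{\lambda_i}V_{ij}\quad(i\in\mathcal A),\qquad X_i=U_i\quad(i\notin\mathcal A).$$
Let $V_i=(V_{ij})_{j\ne i}$ for $i\in\mathcal A$, and let the other $V_i$ be constant.

The sum $B_1$ takes at most $KQ^{r+1}$ values. It determines all the $V_{ij}$, since a collision would give a relation in $\Lambda_{\mathcal A}$ of height at most $K(Q-1)$. Given $V_{-i}$, the sum $B_0$ is a function of $U_i$ and of the $U_j+V_{ij}$, $j\ne i$. So $I(V_i;B_0\mid V_{-i})\le(K-1)\log2$. Every $i\in\mathcal A$ therefore obtains at least
$$\frac{(K-1)\log(Q/2)}{(r+1)\log Q+\log K}\ge\frac{K-1}{r+1}\Big(1-\frac{\log2K}{\log Q}\Big).$$

If $H=\infty$, let $Q\to\infty$. If $2K^2\le H<\infty$, take $Q=\lceil H/K\rceil\ge\sqrt{2H}$. If $H<2K^2$, then $C_K/\log2H>1$ and there is nothing to prove. This gives the upper bound in (b). Since $H_{\mathcal A}\ge H_{[K]}$, time sharing gives the first inclusion in (a).

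### Converse

Treat the messages outside $\mathcal A$ as private randomness, so that $X_j$ and $J_j$ are interchangeable for $j\notin\mathcal A$. Put
$$D=\sum_{i\in\mathcal A}d_i=\frac r{r+1}-\varepsilon,\qquad t=\rho\Big(\sum_jJ_j\Big)\ge\max_ju_j .$$
By (1), reliability and secrecy give
$$D+t=\rho\Big(\sum_jX_j\Big)\le1,\qquad \rho\Big(B\boxplus\sum_j\lambda_jX_j\Big)=\rho\Big(B\boxplus\sum_j\lambda_jJ_j\Big)\tag{3}$$
for every form $B$. For $i\in\mathcal A$ it follows that
$$d_i+u_i\le x_i\le\rho\Big(\sum_j\lambda_jX_j\Big)=\rho\Big(\sum_j\lambda_jJ_j\Big)\le\sum_ju_j.\tag{4}$$
Thus $d_i\le(K-1)t\le(K-1)(1-D)$. With $\mathcal A=[K]$, this recovers the outer bound $\mathcal D\subseteq\mathcal P_{\rm MAC}$. Summing (4) over $\mathcal A$ gives
$$0\le\sum_{i\in\mathcal A}\sum_{j\ne i}(t-u_j)\le rt-D\le(r+1)\varepsilon.\tag{5}$$

Suppose now that $r\ge2$ and $H<\infty$. Implied constants depend only on $K$.

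*All jamming signals are close to one form.* At least two different indices $j$ occur in (5); call them $a$ and $b$. Put $U=J_a$. For $j\ne a$ we have $\delta(J_j\mid U)\le t-u_a$. Also
$$\delta(U\mid U)\le\delta(U\mid J_b)+\delta(J_b\mid U)\le(t-u_b)+(t-u_a).$$
Hence
$$\delta(J_j\mid U)=O(\varepsilon)\quad\text{for every }j.\tag{6}$$

*A relation removes one dimension.* Order $\Lambda_{\mathcal A}$ as $\beta_0,\dots,\beta_r$ so that $\sum_\nu n_\nu\beta_\nu=0$, with $n_0\ne0$ and all $|n_\nu|\le H$. Put
$$G=\beta_1U\boxplus\dots\boxplus\beta_rU,\qquad\eta=\varepsilon\log2H .$$
Then $\rho(G)\le rt$. For $\nu\ge1$, Lemma 3(1) gives $\delta(\beta_\nu U\mid G)\le\delta(U\mid U)=O(\varepsilon)$. For $\nu=0$, Lemma 3(2), (3) and (5) give
$$\delta(\beta_0U\mid G)\le\delta(U\mid n_0U)+\delta(n_0\beta_0U\mid G)\le\delta(U\mid n_0U)+\sum_{\nu\ge1}\delta(-n_\nu U\mid U)=O(\eta).$$
Together with (6), this shows that $\delta(\beta J_j\mid G)=O(\eta)$ for every $\beta\in\Lambda_{\mathcal A}$ and every $j$.

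*Secrecy transfers this bound to the codewords.* For $i\in\mathcal A$, use (3) with $B=\lambda_iG$ and scale by $1/\lambda_i$:
$$\rho(G\boxplus X_i)\le\rho\Big(G\boxplus\sum_j\frac{\lambda_j}{\lambda_i}X_j\Big)=\rho\Big(G\boxplus\sum_j\frac{\lambda_j}{\lambda_i}J_j\Big)\le\rho(G)+O(\eta).$$
For $i\notin\mathcal A$ we have directly $\delta(X_i\mid G)=\delta(J_i\mid G)=O(\eta)$. Therefore
$$D+t=\rho\Big(\sum_jX_j\Big)\le rt+O(\eta).$$
Since $t\le1-D$, we obtain
$$\frac1{r+1}-r\varepsilon=rD-(r-1)\le O(\varepsilon\log2H).$$
So $\varepsilon\ge c_K/\log2H$.

Finally let $r=1$, say $K=2$ and $\mathcal A=\{1\}$. Suppose that $\varepsilon=0$ and that $\lambda_1/\lambda_2$ is rational. Then (5) gives $u_2=t=\frac12$, and (4) is tight. Thus $J_1\preceq J_2$ and $\lambda_2X_2\preceq\lambda_1X_1$. By Lemma 3(6), $\lambda_1J_1\preceq\lambda_2J_2$ and $X_2\preceq X_1$. This gives the contradiction
$$1=\rho(X_1+X_2)=x_1=\rho(\lambda_1J_1+\lambda_2J_2)=u_2=\tfrac12 .$$
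By compactness of $\mathcal D_w$, the loss is positive. ∎

## 6. Subspaces that avoid linear equations

Under (C1)–(C3) the gains may still satisfy many polynomial relations, so we cannot rely on independent monomials. We instead use generic subspaces, related to the evasive subspaces of finite geometry [18].

Let $F\subseteq\mathbb L\subset\mathbb R$ be countable fields. For a finite set $\mathbf t$ of indeterminates, write $F'=F(\mathbf t)$ and $\mathbb L'=\mathbb L(\mathbf t)$. Elements of $\mathbb L$ that are linearly independent over $F$ remain so over $F'$.

Call a homogeneous linear system over $\mathbb L$, in unknowns $y_1,\dots,y_q$, **$\kappa$-sparse** if the following holds for all $\mathbf t$ and $N$. Every solution with $y_\nu\in(\mathbb L')^N$ satisfies
$$\dim_{\mathbb L'}\operatorname{span}_{\mathbb L'}(y_\nu)\le\kappa\,\dim_{F'}\operatorname{span}_{F'}(y_\nu).$$

**Lemma 4.** *Let $0<\kappa<1$ and $\varepsilon>0$. Fix finitely many $\kappa$-sparse systems and a finite set $E\subset\mathbb L$ containing 1. Then there are finite-dimensional $F$-spaces $\mathcal S,\Omega\subset\mathbb R$, with $\Omega\ne0$, such that:*

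- *$a\mathcal S\subseteq\Omega$ for every $a\in E$;*
- *$\dim\mathcal S\ge(1-\kappa-\varepsilon)\dim\Omega$;*
- *none of the systems has a nonzero solution with all unknowns in $\mathcal S$.*

*Proof.* Take $\Phi$ from (G), with $\varepsilon/2$ in place of $\varepsilon$, and put $\phi=\dim\Phi$. Let $q$ bound the numbers of unknowns. Set
$$p=N\phi,\qquad c=\lfloor\kappa p\rfloor+q\phi+1 .$$
We shall find an $F$-linear map $\Psi:\Phi^N\to F^c$ whose kernel contains no nonzero solution. For large $N$, the spaces $\mathcal S=\ker\Psi$ and $\Omega=(\sum_{a\in E}a\Phi)^N$ then have the required properties inside $\mathbb L^N$. Since $\mathbb L$ is countable, $\mathbb L^N$ embeds $\mathbb L$-linearly in $\mathbb R$, and the lemma follows.

The solutions of one system in $\Phi^N$ form a finite-dimensional $F$-space. We need the map $y\mapsto(\Psi y_\nu)_\nu$ to be injective on it. This is the nonvanishing of some minor, which is a polynomial in the entries of $\Psi$. As $F$ is infinite, it suffices to prove injectivity over $F'$, for each system, when these entries are $cp$ indeterminates $\mathbf t$.

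Suppose that a nonzero solution in $(F'\Phi)^N$ is killed by $\Psi$. Let $w\le q$ be the dimension of its $F'$-span. Write a basis of this span as the rows of a $w\times N$ matrix over $\mathbb L'$. By sparsity, the rank $k$ of this matrix satisfies $k\le\kappa w$.

Choose a nonzero $k\times k$ minor $\Delta$. Each entry of the matrix has $\phi$ coordinates in $F'$ with respect to a basis of $\Phi$. Let $F_0\subseteq F'$ be generated over $F$ by the coordinates of all entries in the $k$ chosen rows or the $k$ chosen columns. Then
$$\operatorname{trdeg}(F_0/F)\le k(N+w)\phi .$$

Every other entry $z$ also has its coordinates in $F_0$. To see this, note that the vanishing of the bordered minor reads $\Delta z=\Delta'$, where $\Delta$ and $\Delta'$ lie in the $F_0$-span of $\mathbb L$. Expanded in an $F$-basis of $\mathbb L$, this is a linear system over $F_0$ for the coordinates of $z$. It has exactly one solution over $F'$, so that solution lies in $F_0$.

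Each row of $\Psi$ thus satisfies $w$ independent linear equations over $F_0$. Since the entries of $\Psi$ generate $F'$,
$$cp=\operatorname{trdeg}(F'/F)\le k(N+w)\phi+c(p-w).$$
Hence $c\le(k/w)p+k\phi\le\kappa p+q\phi$, contrary to the choice of $c$. ∎

Call $(\alpha_1,\dots,\alpha_K)\in\mathbb L^K$ **admissible** if $1,\alpha_i,\alpha_j$ are $F$-independent for all $i\ne j$, and no three of the $\alpha_i$ are Möbius equivalent. Both conditions are statements about linear independence, so they persist over $F'$.

**Lemma 5.**

1. *If $a_1,\dots,a_K$ are $F$-independent, then the equation $\sum_ja_jy_j=0$ is $\frac{K-1}K$-sparse.*
2. *If $\alpha$ is admissible, then the system $\sum_jy_j=0$, $z_j=\alpha_jy_j$ $(j\in[K])$ is $\frac{K-1}{2K-1}$-sparse.*

*Proof.* Take a nonzero solution. Let $w$ and $k$ be the dimensions of its spans over $F'$ and $\mathbb L'$.

(1) Write $y_j=\sum_\nu c_{j\nu}b_\nu$ in an $F'$-basis $b_1,\dots,b_w$ of the span. Then $\sum_\nu(\sum_ja_jc_{j\nu})b_\nu=0$. The coefficients are not all zero, because the $a_j$ are independent. So $k\le w-1$, and $w\le K$ gives $k/w\le(K-1)/K$.

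(2) Since $k\le K-1$, it suffices to prove $w\ge2k+1$. Choose an $\mathbb L'$-basis $(y_i)_{i\in\mathcal B}$ of the span. The $2k$ vectors $y_i,\alpha_iy_i$ $(i\in\mathcal B)$ are $F'$-independent. Suppose that $w=2k$, so that they form an $F'$-basis.

For $j\notin\mathcal B$, write $y_j=\sum_{i\in\mathcal B}c_{ji}y_i$. Both $y_j$ and $\alpha_jy_j$ lie in the $F'$-span, so
$$c_{ji},\ \alpha_jc_{ji}\in F'+F'\alpha_i .$$
If $c_{ji}\ne0$, then $\alpha_j$ is therefore Möbius equivalent to $\alpha_i$ over $F'$.

Fix $i\in\mathcal B$. By admissibility, at most one $j\notin\mathcal B$ has $c_{ji}\ne0$. The equation $\sum_jy_j=0$ gives $1+\sum_{j\notin\mathcal B}c_{ji}=0$. So exactly one such $j$ exists, and $c_{ji}=-1$. But then $\alpha_j\in F'+F'\alpha_i$, contrary to admissibility. ∎

## 7. Proof of Theorem 2: achievability

Each construction applies Lemma 2. Spaces that are not specified are zero. In Lemma 4, $\mathbb L$ is the field generated by the scaled gains.

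For a secrecy row $e$, define a tuple $\alpha^e$ by
$$\alpha^e_j=\theta_j\quad(j\ne e),\qquad \alpha^e_e=\theta_e^{-1}\quad(\text{if }e\ge1).$$
Outside the two-user CM model, for each pair $i\ne j$ in $[K]$ there is a secrecy row $e\notin\{i,j\}$. Also, inversion is a Möbius map. Hence
$$\text{(C1)–(C3) hold}\iff\alpha^e\text{ is admissible for every secrecy row }e.\tag{7}$$

**(a)** Put $u=1/(2K-1)$. Apply Lemma 4 to the systems of Lemma 5(2) for all the $\alpha^e$, with $\kappa=(K-1)u$ and $E=\{1,\theta_1,\dots,\theta_K\}$. Write $M=\dim\Omega$ and $s=\dim\mathcal S\ge(Ku-\varepsilon)M$.

Define $\mathcal S(\alpha)=\{y\in\mathcal S:\alpha y\in\mathcal S\}$. The absence of solutions says that $\sum_j\mathcal S(\alpha_j^e)$ is a direct sum for every secrecy row $e$.

Take $\mathcal U_j=\mathcal S(\theta_j)$, and let $\mathcal V_j$ be a complement of $\mathcal U_j$ in $\mathcal S$. Since $\mathcal S+\theta_j\mathcal S\subseteq\Omega$,
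$$\dim\mathcal U_j\ge2s-M\ge(u-2\varepsilon)M .$$

The cross gains lie in $F$, so they preserve every $F$-space. At receiver $i$, all jamming and all unintended signals therefore lie in $\mathcal S$. The intended space $\theta_i\mathcal V_i$ lies in $\Omega$ and meets $\mathcal S$ trivially. This gives conditions 1 and 2 of Lemma 2.

Since $\theta_i\mathcal S(\theta_i)=\mathcal S(\theta_i^{-1})$, at each secrecy row we have
$$\mathcal N_e=\bigoplus_j\mathcal S(\alpha_j^e)\subseteq\mathcal S,\qquad\dim\mathcal N_e=\sum_j\dim\mathcal U_j .$$
Thus $K(2s-M)\le s$, that is, $s\le KuM$. So $\mathcal N_e$ has codimension at most $2K\varepsilon M$ in $\mathcal S$, and condition 3 holds with $\ell=2K\varepsilon M$. Finally,
$$\dim\mathcal V_j=s-\dim\mathcal U_j\ge\sum_{k\ne j}\dim\mathcal U_k\ge(K-1)(u-2\varepsilon)M .$$
Letting $\varepsilon\to0$ gives $\sigma\in\mathcal D_s$.

**(b)** Scale so that $h_{1j}=1$ for all $j$, and $h_{e1}=1$ for $e\in E_1$. Apply Lemma 4 over $\mathbb Q$ to the equations $\sum_jh_{ej}y_j=0$ for $e\in E_1$, using Lemma 5(1). Take $E$ to be the set of all gains, and put $M=\dim\Omega$.

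Let $\mathcal U_j=\mathcal S$ for every $j$, so that the sender also jams, as in blind jamming [5]. Let $\mathcal V_1$ be a complement of $\mathcal S$ in $\Omega$. Then $\mathcal N_1=\mathcal S$, which gives conditions 1 and 2. For $e\in E_1$, the sum $\mathcal N_e=\bigoplus_jh_{ej}\mathcal S\subseteq\Omega$ is direct. Hence $\dim\mathcal S\le M/K$, and $\mathcal N_e$ has codimension at most $K\varepsilon M$ in $\Omega$. So $d_1\ge1-1/K-K\varepsilon$ is achievable.

**(c)** Work over $F_*$, with $\mathcal V_1=\dots=\mathcal V_{K-1}=\mathcal U_K=F_*$. Lemma 2 applies with $M=2$ and $\ell=0$.

**(d)** Scale the rows to $(1,1)$ and $(1,\lambda)$, where $\lambda$ is the stated cross ratio. Let $\tau$ be transcendental over $\mathbb Q(\lambda)$, and take
$$\mathcal U_1=\mathcal V_2=\mathbb Q,\qquad\mathcal U_2=\mathbb Q\tau,\qquad\mathcal V_1=\mathbb Q\lambda\tau .$$
Then $\mathcal N_1=\langle1,\tau\rangle$ and $\mathcal N_2=\langle1,\lambda\tau\rangle$ contain the unintended signals. For irrational $\lambda$, they do not contain the intended signals, which are $\lambda\tau$ and $\lambda$ respectively. So Lemma 2 applies with $M=3$ and $\ell=0$, and $\sigma\in\mathcal D_s$. Part (b) supplies the other vertices.

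**(e)** The two-user CM model is covered by (d). In the other models the $\theta_i$ are algebraically independent over $F$, so (a) gives $\sigma$.

For $v_m$ we use the alignment pattern of [1] with the unscaled gains. Call the last $m$ users helpers and the others active. Let $\tilde F$ be generated by all gains except the direct gains of active users and the $h_{1j}$ for helpers $j\ne K$. Over $\tilde F$, take
$$\mathcal U_j=h_{1j}^{-1}\tilde F\ \ (j\text{ a helper}),\qquad\mathcal V_1=\sum_j\mathcal U_j,\qquad\mathcal V_i=\tilde F\ \ (i\ne1\text{ active}).$$
Then $\dim\mathcal V_1=m$ and $\tilde F=\mathcal U_K\subseteq\mathcal V_1$. We have $\mathcal N_1=\tilde F$, and $\mathcal N_e=\mathcal V_1$ for every row $e\ne1$. At each row, the unintended signals lie in the jamming space. By algebraic independence, the intended space meets the jamming space trivially. Lemma 2 applies with $M=m+1$ and $\ell=0$. ∎

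## 8. Proof of Theorem 2: converse

Use the forms of Section 4, and put
$$Z_i=\sum_jh_{ij}X_j,\qquad I_i=\sum_{j\ne i}h_{ij}X_j,\qquad T_i=\sum_jh_{ij}J_j .$$
Put $Z_i'=h_{ii}J_i+I_i$ for $i\ge1$, and $Z_0'=I_0=Z_0$. For every receiver $i$, secrecy row $e$ and form $B$, (1) gives
$$\rho(Z_i)-\rho(Z_i')=d_i,\qquad\rho(B\boxplus Z_e')=\rho(B\boxplus T_e).\tag{8}$$
For $e\ge1$, the second identity uses $I(W_{-e};Y_e^n\mid W_e)\le I(W_{-e};Y_e^n)+H(W_e\mid Y_e^n)$. Consequently
$$x_j\le\rho(I_i)\le\rho(Z_i')\le1-d_i\quad(j\ne i),\qquad x_j\le\rho(I_e)\le\rho(Z_e')=\rho(T_e)\le\sum_ku_k\quad(j\ne e).\tag{9}$$

For each $j$ there is a secrecy row $e\ne j$. So (2) and (9) give $d_i+d_j\le1$ for $i\ne j$, and
$$\sum_kd_k\le\sum_kx_k-\sum_ku_k\le\sum_{k\ne j}x_k\le(K-1)(1-d_j).\tag{10}$$
This recovers the outer bound $\mathcal D\subseteq\mathcal P_{\rm IC}$.

Again put $u=1/(2K-1)$. Summing (10) over $j$ gives $\sum_kd_k\le K(K-1)u$. Equality forces $d=\sigma$ and equality throughout (10) for every $j$. In that case (9) yields
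$$x_j=Ku,\qquad u_j=u,\qquad\rho(Z_j)=1,\qquad\rho(I_i)=\rho(Z_i')=\rho(T_e)=Ku\tag{11}$$
for all users $j$, rows $i$ and secrecy rows $e$.

**Lemma 6.** *Let $\Gamma$ be a set of links whose links of gain 1 connect all transmitters and all rows that meet $\Gamma$. Suppose that $x_j=s$ for all $j$, and that $\rho(\sum_{j:(i,j)\in\Gamma}h_{ij}X_j)\le s$ for all $i$. Let $F_\Gamma$ be the field generated by the gains in $\Gamma$, and put $S=X_1$. Then $X_j\preceq S$ for every $j$. Moreover, for every form $A$, the set $\{a\in\mathbb R:aA\preceq S\}$ is an $F_\Gamma$-vector space.*

*Proof.* Write $A\approx B$ if $A\preceq B$ and $B\preceq A$. This relation is symmetric and transitive. If $(i,j)$ and $(i,k)$ are distinct links of $\Gamma$, then $\rho(h_{ij}X_j\boxplus h_{ik}X_k)=s$, so $h_{ij}X_j\approx h_{ik}X_k$.

Following paths of gain 1 shows that $X_j\approx X_k$ for $j\ne k$. By transitivity this also holds for $j=k$. Every row that meets $\Gamma$ has a link of gain 1, so $h_{ij}S\approx S$ for each $(i,j)\in\Gamma$. By Lemma 3(5), $cS\preceq S$ for all $c\in F_\Gamma$.

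Now suppose that $aA\preceq S$ and $bA\preceq S$. Then $caA\preceq cS\preceq S$. Lemma 3(3) also gives $(a+b)A\preceq S\boxplus S\preceq S$. ∎

**(a)** Let $d=\sigma$. By (11), Lemma 6 applies to the cross links, with field $F$. It gives $I_j\preceq S$. By (1), $J_j\preceq S$. By (11), $\theta_jJ_j\preceq I_j\preceq S$. Also $Z_j\preceq S\boxplus\theta_jS$, so
$$\rho(S\boxplus\theta_j^{-1}S)=\rho(S\boxplus\theta_jS)\ge\rho(Z_j)=1.\tag{12}$$

Fix a secrecy row $e$, and write $\alpha=\alpha^e$ and $G_j=h_{ej}J_j$. By (7), it suffices to show that $\alpha$ is admissible. Each $G_j$ has $\rho(G_j)=u$, and their sum $T_e$ has $\rho(T_e)=Ku$. By subadditivity,
$$\text{a sum of }m\text{ distinct }G_j\text{ has }\rho=mu.\tag{13}$$

Let $\mathcal C_j$ be the class of forms $A$ with $A\preceq S$ and $\alpha_jA\preceq S$. It contains $G_j$. It is closed under $\boxplus$ and under multiplication by elements of $F$. By Lemma 3(4) and (12), each member has $\rho(A)\le2Ku-1=u$. Applying this bound to $A\boxplus G_j$ gives
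$$A\in\mathcal C_j\implies A\preceq G_j.\tag{14}$$

*Affine relations.* Suppose that $\alpha_j\in F+F\alpha_i$ with $i\ne j$. Lemma 6 gives $G_i\in\mathcal C_j$. Then $\rho(G_i\boxplus G_j)=u$ by (14), contradicting (13). Since this applies to both orders of each pair, $1,\alpha_i,\alpha_j$ are $F$-independent.

*Möbius relations.* Suppose that $\alpha_j=(a\alpha_i+b)/(c\alpha_i+d)$ with coefficients in $F$ and $ad\ne bc$. Put $A=G_j/(c\alpha_i+d)$. Both $1/(c\alpha_i+d)$ and $\alpha_i/(c\alpha_i+d)$ lie in $F+F\alpha_j$, so $A\in\mathcal C_i$ by Lemma 6. By (14), $cA\preceq G_i$ and $dA\preceq G_i$. Lemma 3(3) now gives
$$G_j=(c\alpha_i+d)A\preceq\alpha_iG_i\boxplus G_i .$$
This argument also covers $j=i$. If $\alpha_i,\alpha_j,\alpha_k$ were Möbius equivalent for three distinct indices, we would obtain
$$3u=\rho(G_i\boxplus G_j\boxplus G_k)\le\rho(\alpha_iG_i\boxplus G_i)\le2u,$$
which is impossible. Hence $\alpha$ is admissible.

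**(b)** For each $e\in E_1$, rows 1 and $e$ form a multiple access wiretap channel in which only $W_1$ is a message. Apply Theorem 1(b) with $\mathcal A=\{1\}$.

**(c)** Let $d=v_1=(\frac12,\dots,\frac12,0)$ with $K\ge3$. By (9), $x_j\le\frac12$ for every $j$. By (2), $x_j=\frac12$ and $u_j=0$ for $j<K$. For each secrecy row $e\in\{0,K\}$, (8) gives
$$\tfrac12=x_1\le\rho(Z_e)=\rho(T_e)\le u_K\le x_K\le\tfrac12 .$$
At least one such row exists, so $x_K=\frac12$. Also $\rho(I_i)\le\frac12$ for $1\le i<K$.

Let $\Gamma$ consist of all links of these rows $e$, together with the cross links of rows $1,\dots,K-1$. Lemma 6 applies, with $F_\Gamma=F_*$. In EE, its connectivity hypothesis holds because row $K$ is a leaf of the chosen tree.

If $\theta_i\in F_*$ for some $i<K$, then $Z_i\preceq S$, so $\rho(Z_i)\le\frac12$. But (8) and (9) give $\rho(Z_i)\ge d_i+x_K=1$, a contradiction.

**(d)** Scale so that $Z_1=X_1+X_2$ and $Z_2=X_1+\lambda X_2$. Suppose that $d=\sigma$ and that $\lambda$ is rational. By (11), $J_1\preceq X_2$ and $\lambda J_2\preceq X_1$. By Lemma 3(6), also $J_2\preceq X_1$. Now (8) gives
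$$\rho(J_1\boxplus T_1)=\rho(J_1\boxplus J_1\boxplus X_2)=\tfrac23,$$
$$\rho(\lambda J_2\boxplus T_1)=\rho(J_2\boxplus T_2)=\rho(J_2\boxplus\lambda J_2\boxplus X_1)=\tfrac23 .$$
Since $\rho(T_1)=\frac23$, it follows that $T_2=J_1+\lambda J_2\preceq T_1$. Applying (8) twice more gives
$$1=\rho(X_1+X_2)\le\rho(Z_1'\boxplus Z_2')=\rho(T_1\boxplus T_2)=\tfrac23,$$
a contradiction. This completes the proof of Theorem 2. ∎
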